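\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\GL}{GL}

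\begin{document}

\title[Tautological complexes on moduli of sheaves]
{Tautological complexes on moduli of sheaves.\\
Categorical wall-crossing and Betti numbers formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a moduli stack $\M$ of semistable sheaves on a rational surface $X$ with
$(K_X,H)<0$, and to an integer $n$, we attach the category $\T_n(\M)$ generated
by $n$-fold products of tautological complexes. The rank is arbitrary, and
strictly semistable sheaves are allowed. We prove:
\begin{enumerate}
\item[a)] $\T_n(\M)$ is smooth and proper, and its Hochschild homology is the
single cohomology group $H^{2n}(\M)$.
\item[b)] At every wall of twisted stability, the wall-crossing formula for
Poincar\'e series lifts, coefficient by coefficient, to finite semiorthogonal
decompositions of these categories.
\item[c)] The same holds at the walls of Nakajima and Yoshioka, which connect
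sheaves on a surface with sheaves on its blow-up.
\end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective rational surface, and $H$ an ample
divisor with $(K_X,H)<0$. Let $\M(v)$ be the stack of twisted Gieseker
semistable sheaves of a class $v$ of positive rank. If $-K_X$ is ample, we also
allow $1$-dimensional sheaves. When the twist is moved slightly off a wall, to
one side or the other, $\M(v)$ is replaced by an open substack $\M^\pm(v)$. The
Poincar\'e series satisfy
\begin{equation}
P_t(\M(v))=\sum_{(v_1,\dots,v_l)}
t^{-2\sum_{i<j}\chi(v_i,v_j)}\prod_{i=1}^l P_t(\M^\pm(v_i)),
\tag{$*$}\label{eq:star}
\end{equation}
where the sum is over Harder--Narasimhan types; see \cite{Y1,Jo,KS}. This
identity and the blow-up formula, which Nakajima and Yoshioka \cite{NY} explained
as another wall-crossing, are the main tools for computing Betti numbers of
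moduli spaces on rational surfaces.

One would like to derive such identities from statements about coherent sheaves
on the moduli spaces. For standard flips this goes back to Bondal and Orlov. It
was done for a change of polarization in rank $2$ by Ballard \cite{Ba}, and for
the blow-up by Koseki \cite{Ko} and Toda \cite{To}. For a general wall there are
the decompositions of Halpern-Leistner \cite{HL} and Ballard--Favero--Katzarkov
\cite{BFK}; see also \cite{BPT}. These do not recover \eqref{eq:star}, for two
reasons. The decomposition of $D^b(\M(v))$ has infinitely many components for
each term of \eqref{eq:star}. Also, even for a smooth projective moduli space,
the Hochschild homology of the derived category gives only the sum of the Betti
numbers.

We remove both difficulties by using smaller categories. An object $a\in D^b(X)$
defines a tautological complex $E\mapsto R\Gamma(X,a\otimes E)$ on $\M(v)$. Let
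$\T_n(\M(v))$ be the thick subcategory generated by tensor products of exactly
$n$ such complexes.

\begin{Main}
Let $v$ and $n\ge0$ be arbitrary.

\textup{(1)} $\T_n(\M(v))$ is equivalent to an admissible subcategory of the
derived category of the Hilbert scheme $X^{[n]}$. In particular, it is smooth
and proper.

\textup{(2)} $\HH_0(\T_n(\M(v)))\cong H^{2n}(\M(v),\C)$. The other Hochschild
homology groups and the odd cohomology of $\M(v)$ vanish.

\textup{(3)} For each sign there is a finite semiorthogonal decomposition
\begin{equation}
\T_n(\M(v))=\bigl\langle\,
\T_{n_1}(\M^\pm(v_1))\boxtimes\dots\boxtimes\T_{n_l}(\M^\pm(v_l))
\,\bigr\rangle .
\tag{$**$}\label{eq:main}
\end{equation}
It has one component for each Harder--Narasimhan type $(v_1,\dots,v_l)$ and each
$n_1,\dots,n_l\ge0$ with $\sum n_i-\sum_{i<j}\chi(v_i,v_j)=n$.
\end{Main}

Thus the Hochschild homology of \eqref{eq:main} gives the coefficient of $t^{2n}$
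in \eqref{eq:star}. No class is assumed primitive, and the wall may be
arbitrarily degenerate. If $\M^\pm(v)$ consists of stable sheaves and has a fine
moduli space $M$, then $\T_n(\M^\pm(v))\simeq D^b(M)$ for $n\ge\dim M$. So the
full derived categories of the moduli spaces occur among the components.
Corollary~\ref{cor:blowup} is the corresponding result for the diagram of flips
in \cite{NY}.

The main point is that Hall products, suitably twisted, preserve the categories
$\T_n$. This is not formal. A Hall product is a direct image from a relative Quot
scheme, and it is usually supported on a proper closed substack. We show that
the Quot scheme can be replaced by the space of \emph{all} homomorphisms, whose
functions are visibly tautological. The homomorphisms which are not surjective
contribute nothing, because of a vanishing theorem on the stack of their
cokernels (Theorem~\ref{thm:van}).

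Several ingredients are borrowed. Ellingsrud--Str\o mme \cite{ES} and Beauville
\cite{Be} described the diagonal of a fine moduli space by the complex
$\RHom(E,F)$. Krug \cite{Kr} studies embeddings of derived categories of moduli
spaces into symmetric powers; for fine moduli spaces and large $n$, statement (1)
is an embedding of this kind. Tevelev and Torres \cite{TT} used tensor products
of the universal bundle to find semiorthogonal components for rank $2$ bundles on
a curve. For categorical Hall products see \cite{PS,To}. The approximation of a
stack by framed moduli spaces is taken from \cite{ER,DM}.

We do not prove that the categories $\T_n$ have full exceptional collections, and
we do not treat obstructed moduli problems.

Section~\ref{sec:taut} sets up a framework which covers both kinds of walls. The
vanishing theorem is proved in \S\ref{sec:van}, and is applied to Hall products
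and to (1) in \S\ref{sec:Hall}. We prove (3) in \S\ref{sec:wall}. Statement (2)
and the blow-up are treated in \S\ref{sec:Betti}.

\subsection*{Notations}
Tensor products, duals, symmetric powers and global sections $\Gamma$ are derived,
as are direct and inverse images between moduli stacks. Our stacks are quotients
of quasi-projective schemes by general linear groups. Hence perfect complexes are
compact, and base change and the K\"unneth formula hold \cite{BFN}.
\begin{itemize}
\item $K(X)$ is the Grothendieck group of $X$, and $\chi$ is the Euler form.
\item $\Loc(\cdots)$ is the localizing subcategory of $D_{qc}$ generated by the
given objects.
\item The \emph{weight} of a complex on a moduli stack refers to the scalar
automorphisms. A complex of nonzero weight has $\Gamma=0$.
\item $\T\boxtimes\T'$ is the thick subcategory generated by exterior products.
By the K\"unneth formula it is the tensor product of dg categories.
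\end{itemize}

\section{Tautological complexes}\label{sec:taut}

\subsection{General situation}
Let $\A\subset\operatorname{Coh}(X)$ be a full subcategory closed under kernels,
cokernels and extensions, and fix $v\in K(X)$. Let $\Lambda$ be the set of $w$
such that $w$ and $v-w$ are both classes of objects of $\A$. It contains the
class of every subquotient in $\A$ of an object with class in $\Lambda$.

\begin{Definition}\label{def:her}
We call $(\A,v)$ \emph{hereditary} if $\Lambda$ is finite and the following hold.
\begin{enumerate}
\item $\Ext^2(E,F)=0$ for $E,F\in\A$.
\item For $w\in\Lambda$, the objects of class $w$ are bounded and form an open
substack $\M(w)$ of the stack of coherent sheaves.
\item If $e,f,e+f\in\Lambda$ and $E\in\A$ has class $e+f$, then every quotient
sheaf of $E$ of class $f$ is in $\A$.
\end{enumerate}
\end{Definition}

Then $\M(w)$ is smooth of dimension $-\chi(w,w)$. Let $\F(e,f)$ be the stack of
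exact sequences $0\to A\to E\to F\to0$ in $\A$ with $[A]=e$ and $[F]=f$. We have
\[
\M(e)\times\M(f)\xleftarrow{\ q\ }\F(e,f)\xrightarrow{\ \pi\ }\M(e+f).
\]
By (3), $\pi$ is a relative Quot scheme, hence projective. By (1), $q$ is the
vector bundle stack of $\RHom(F,A)[1]$. So $\F(e,f)$ is smooth, and
\begin{equation}\label{eq:qO}
q_*\cO=\bigoplus_{l\ge0}\Sym^l\bigl(\RHom(F,A)^\vee[-1]\bigr).
\end{equation}
We work throughout in one of the following two cases.

\subsection{Semistable case}\label{subsec:ss}
Fix an ample $H$ and $\beta\in\operatorname{Pic}(X)_{\mathbb Q}$. Let $\A$ consist
of $0$ and the $\beta$-twisted semistable sheaves with the same reduced twisted
Hilbert polynomial as $v$. Assume either that $\rk v>0$ and $(K_X,H)<0$, or that
$v$ is $1$-dimensional and $-K_X$ is ample. Serre duality gives condition (1), and
the other conditions are standard. Each $\M(w)$ has a projective good moduli
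space \cite{MW,Y2}.

\subsection{Blow-up case}\label{subsec:bl}
Let $p\colon X\to X_0$ be the blow-up of a point, with exceptional curve $C$, and
put $\epsilon=[\cO_C(-1)]$. Let $H$ be ample on $X_0$ with $(K_{X_0},H)<0$. Assume
that $r=\rk v$ is positive and prime to $(c_1(v),p^*H)$. Let $\A_0$ be the category
of semistable sheaves on $X_0$ with the reduced Hilbert polynomial of $Rp_*v$, and
set
\[
\A=\{E\in\operatorname{Coh}(X)\mid R^1p_*E=0,\ p_*E\in\A_0\}.
\]

We recall some facts from \cite[\S\S1--3]{NY}. A sheaf $E$ is \emph{$0$-stable} if
$\Hom(E,\cO_C(-1))=0$ and $p_*E$ is $\mu$-stable. It is \emph{$m$-stable} if
$E(-mC)$ is $0$-stable. The $m$-stable sheaves have projective moduli spaces
$\widehat M^m(w)$, which are fine under our coprimality assumption. If $E$ is
$1$-stable, then $R^1p_*E=0$ and $p_*E$ is $\mu$-stable. A sheaf killed by $Rp_*$
is a direct sum of copies of $\cO_C(-1)$. This applies to the kernel and the
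cokernel of $p^*p_*E\to E$ whenever $R^1p_*E=0$. If $E$ is $0$-stable, then
$R^1p_*E=0$ and this map is onto.

\begin{Lemma}\label{lem:bl}
The pair $(\A,v)$ is hereditary. A sheaf $E$ of class $v-k\epsilon$ is $0$-stable
\textup(resp.\ $1$-stable\textup) if and only if $E\in\A$ and
$\Hom(E,\cO_C(-1))=0$ \textup(resp.\ $\Hom(\cO_C(-1),E)=0$\textup).
\end{Lemma}

\begin{proof}
Let $\phi\colon E\to F$ be a morphism in $\A$ with kernel $K$ and image $I$, and let
$J\in\A_0$ be the image of $p_*\phi$. Then $R^1p_*K\cong p_*I/J$ is a
$0$-dimensional subsheaf of the torsion free sheaf $p_*F/J$, so it vanishes. As
$R^1p_*$ is right exact, the kernel and cokernel of $\phi$ are in $\A$. Closure
under extensions and openness are clear.

Let $Q$ be the image of a map $F\to E\otimes K_X$. Comparing slopes away from $C$,
we see that $Q$ is supported on $C$, say $c_1(Q)=s[C]$. Since $R^1p_*Q=0$ and
$p_*(Q(-C))=0$, we have $\chi(Q)\ge0\ge\chi(Q(-C))=\chi(Q)+s$. Hence $Q=0$, which
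proves (1).

By coprimality, the elements of $\Lambda$ are of the form $k\epsilon$ or
$v-k\epsilon$ with $k\ge0$. Let $E\in\A$ have class $v-k\epsilon$. Write the kernel
and cokernel of $p^*p_*E\to E$ as $\cO_C(-1)^{\oplus j}$ and $\cO_C(-1)^{\oplus i}$.
Then $j=(c_1(v),C)+k+i$, and $j$ is bounded because the sheaves $p_*E$ are bounded.
This gives (2) and the finiteness of $\Lambda$.

A quotient of $E\in\A$ of class $k\epsilon$ is killed by $R^1p_*$, and a subsheaf of
this class is killed by $p_*$. Since $Rp_*\epsilon=0$, both are killed by $Rp_*$.
This gives (3).

For the last assertion, only the sufficiency for $1$-stability remains. From
$R^1p_*E=0$ we get $\Hom(E,\cO_C(-2))=0$. From $\Hom(\cO_C,E(-C))=0$ we see that
$p_*(E(-C))$ is torsion free. It agrees with $p_*E$ outside a point, so it is
$\mu$-stable.
\end{proof}

\subsection{The categories $\T_n$}
For $a\in D^b(X)$, the perfect complex $T_a(E)=\Gamma(X,a\otimes E)$ on $\M(w)$ is
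called \emph{tautological}. A \emph{monomial of degree $n$} is a tensor product of
$n$ tautological complexes. It has weight $n$.

\begin{Definition}
For an open substack $\U\subset\M(w)$, let $\T_n(\U)\subset\Perf(\U)$ be the thick
subcategory generated by the monomials of degree $n$. We put $\T_n=0$ for $n<0$.
\end{Definition}

Symmetric and exterior powers are direct summands of tensor powers. So the $n$-th
such power of a tautological complex lies in $\T_n$.

Since $X$ has a full exceptional collection, $\cO_\Delta\in D^b(X\times X)$ has a
finite filtration by exterior products. Therefore, on $\M(e)\times\M(f)$,
\begin{equation}\label{eq:box}
\text{$\RHom(A,F)$ has a finite filtration with factors $T_i^\vee\boxtimes T_i'$},
\end{equation}
where the $T_i$, $T_i'$ are fixed tautological complexes. Taking determinants gives
\begin{equation}\label{eq:det}
\det\RHom(A,F)^{-1}\cong L_f'\boxtimes L_e ,
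\end{equation}
with $L'_f$ a line bundle and $L_e(F)=\det\RHom(A_0,F)^{-1}$ for any fixed complex
$A_0$ of class $e$. The line bundle $L_e(F)$ is multiplicative in $e$ and in exact
sequences of $F$. Its weight on $\M(f)$ is $-\chi(e,f)$.

Put $\mathcal X_n=[X^n/S_n]$. By \cite{BKR,Ha}, $D^b(\mathcal X_n)\simeq D^b(X^{[n]})$.
Define
\[
\Phi_n(a)(E)=\Gamma(\mathcal X_n,a\otimes E^{\boxtimes n}),\qquad
a\in D^b(\mathcal X_n).
\]
The objects induced from $a_1\boxtimes\dots\boxtimes a_n$ generate
$D^b(\mathcal X_n)$, and $\Phi_n$ sends them to the monomials. So the image of
$\Phi_n$ lies in $\T_n(\U)$ and generates it. Put $E^D=E^\vee\otimes K_X[2]$. By Serre
duality, the right adjoint of $\Phi_n$ on quasi-coherent complexes is
$\Psi_n(V)=\Gamma(\U,V\otimes(E^D)^{\boxtimes n})$, and
\begin{equation}\label{eq:comonad}
(\Phi_n\Psi_nV)(E)=\Gamma\bigl(\U,\,V(F)\otimes\Sym^n(\RHom(E,F)^\vee)\bigr).
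\end{equation}
Here $F$ is the variable on $\U$. The formula remains valid when $E$ varies in a
stack of a different class.

\subsection{Harder--Narasimhan strata}\label{subsec:HN}
Let $\nu=\theta/\rho$ be a slope function, where $\theta$, $\rho$ are linear forms on
$K(X)$ and $\rho>0$ on $\Lambda\setminus0$. Write $\M^\nu(w)$ for the stack of objects
which are $\nu$-semistable in $\A$.

Choose a total order on $\Lambda\setminus0$ refining the lexicographic order of the
pairs $(\nu,\rho)$. Let $\M_{\le e}(w)$ (resp.\ $\M_{<e}(w)$) consist of the objects
whose first Harder--Narasimhan factor has class $\le e$ (resp.\ $<e$). Their
complements are unions of images of proper maps $\pi$, so they are open. We call
them the \emph{standard} open substacks. The stack $\M^\nu(w)$ is standard. So is
the stack $\M^{<s}(w)$ of objects all of whose factors have slope $<s$.

Suppose $w=e+f$ with $e,f\ne0$. Put
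\[
\U=\M_{\le e}(w),\qquad Z=\M^\nu(e)\times\M^{<\nu(e)}(f),\qquad S=q^{-1}(Z).
\]
A subobject $A$ of class $e$ of $E\in\U$ must be the first factor of $E$, and then
$\Hom(A,E/A)=0$. Hence $S=\pi^{-1}(\U)$, and $\pi$ restricts to a proper, injective,
unramified map. Thus we have a closed immersion $\iota\colon S\to\U$. Its complement
is $\M_{<e}(w)$, and its normal bundle is
\begin{equation}\label{eq:normal}
N=\RHom(A,F)[1],\qquad\det N=L'_f\boxtimes L_e .
\end{equation}

For any closed immersion $\iota\colon S\to\U$ of smooth stacks and any perfect $V$, the
local cohomology complex $\underline\Gamma_SV$ has an exhaustive increasing filtration
with factors
\begin{equation}\label{eq:loccoh}
\iota_*(\iota^*V\otimes\Sym^jN\otimes\det N)[-\rk N],\qquad j\ge0 .
\end{equation}
We shall combine this with \eqref{eq:qO} and \eqref{eq:box}. We also use that, on
$\F(e,f)$, a monomial in $E$ has a finite filtration by products of a monomial in $A$
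and a monomial in $F$.

\section{A vanishing theorem}\label{sec:van}

The aim of this section is the following result.

\begin{Theorem}\label{thm:van}
Let $0\ne f\in\Lambda$, and let $x$, $y$ be monomials.

\textup{(1)} $\Gamma(\M(f),y\otimes L_f^{-1})=0$.

\textup{(2)} $\Gamma(\M(f),x^\vee\otimes y\otimes L_e)$ is finite dimensional for
every $e\in K(X)$.
\end{Theorem}

By weights, (1) needs proof only when $\deg y=-\chi(f,f)$.

\subsection{The diagonal of a projective moduli space}\label{subsec:diag}
Let $M$ be smooth and projective of pure dimension $d$, with projections
$p_1,p_2\colon M\times M\to M$. Let $\G$ be a perfect complex on $M\times M$ of amplitude
$[0,1]$ and rank $1-d$, with an isomorphism $\mathcal H^0(\G^\vee)\cong\cO_\Delta$.

Near a point of $\Delta$, a minimal model of $\G^\vee$ is $\cO^{\oplus d}\to\cO$, given by
a regular sequence of equations for $\Delta$. There $\Sym^n\G^\vee$ is the Koszul complex
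truncated after $\bigwedge^n$. Away from $\Delta$ we have $\G^\vee=B[1]$ for a vector
bundle $B$ of rank $d-1$. Consequently
\begin{equation}\label{eq:diag}
\Sym^n\G^\vee\cong\cO_\Delta\qquad(n\ge d).
\end{equation}
Call a perfect complex $T$ on $M$ \emph{functorial} if the restriction map
$p_1^*T\to\Delta_*T$ factors through $\G^\vee\otimes p_2^*T\to\Delta_*T$.

\begin{Proposition}\label{prop:Koszul}
Suppose $d\ge1$ and $\det\G^{-1}\cong L'\boxtimes L$. If $V$ is a tensor product of
$d-1$ functorial complexes, then $\Gamma(M,V\otimes L^{-1})=0$.
\end{Proposition}

\begin{proof}
By the local description there is a triangle
\[
\Sym^{d-1}\G^\vee\longrightarrow\cO_\Delta\xrightarrow{\ \delta\ }\mathcal L[d],
\]
where $\mathcal L$ is a line bundle and $\delta$ generates
$\mathcal Ext^d(\cO_\Delta,\mathcal L)$. We have $\mathcal L\cong\det\G$. Indeed, if
$d\ge2$ both are $\det B$ outside codimension $2$, and if $d=1$ both are $\cO(-\Delta)$.
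Since $\delta$ is a generator, $(L')^{-1}\cong L\otimes K_M$.

Multiplying the $d-1$ factorizations, we lift $p_1^*V\to\Delta_*V$ to
$\Sym^{d-1}\G^\vee\otimes p_2^*V$. By adjunction,
$p_{1*}(\Sym^{d-1}\G^\vee\otimes p_2^*V)\to V$ has a section. Therefore
\begin{equation}\label{eq:zero}
p_{1*}(\delta\otimes p_2^*V)=0 .
\end{equation}

Now twist $\delta$ by $L^{-1}\boxtimes L$ to get
$\delta'\colon\cO_\Delta\to p_1^*K_M[d]=p_2^!\cO_M$. Its adjoint
$\cO_M=p_{2*}\cO_\Delta\to\cO_M$ is an isomorphism, because $\delta$ is a generator. So
$p_{2*}\delta'$ is a split monomorphism. By the projection formula, for
$W=V\otimes L^{-1}$ the map
\[
\Gamma(\delta'\otimes p_2^*W)\colon\
\Gamma(M,W)\longrightarrow\Gamma(M\times M,K_M\boxtimes W)[d]
\]
is also a split monomorphism. But it is obtained from the map \eqref{eq:zero} by applying
$\Gamma(M,L^{-1}\otimes-)$, so it is zero. Hence $\Gamma(M,W)=0$.
\end{proof}

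Suppose that $M$ is a fine moduli space of sheaves, that $\Ext^2$ vanishes between its
members, and that every nonzero map between its members is an isomorphism. Then
$\G=\RHom(E,F)$ is as above. Indeed, $\mathcal H^0(\G^\vee)$ is locally cyclic. On its
scheme-theoretic support, a local generator gives an isomorphism of the two families, so
this support is $\Delta$. The identity map trivializes the sheaf there. Tautological
complexes are functorial, by the map $\RHom(E,F)\otimes T(E)\to T(F)$.

\subsection{Framed objects}\label{subsec:framed}
Choose a line bundle $R$ such that $E\otimes R^{-1}$ is globally generated and has no
higher cohomology, for every $E\in\A$ with class in $\Lambda$. Then $U(E)=\Hom(R,E)$ is a
tautological vector bundle, of positive rank if $E\ne0$.

Let $\Y_k(f)$ be the total space of $U^{\oplus k}$ over $\M(f)$. For a point $(F,s)$, let
$I\subset F$ be the smallest subobject in $\A$ with $s\in U(I)^{\oplus k}$, and put $Q=F/I$.
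Let $Y_k(f)$ be the open locus where $Q=0$.

We stratify the complement of $Y_k(f)$ by the class $g\ne0$ of $Q$, removing the strata in
decreasing order of $\dim U(Q)$. The argument of \S\ref{subsec:HN} applies, since
$\Hom(I,Q)\to U(Q)^{\oplus k}$ is injective. Each stratum is smooth, and is the vector
bundle stack of $\RHom(Q,I)[1]$ over $Y_k(f-g)\times\M(g)$. Its normal bundle $N$ fits into
a triangle
\begin{equation}\label{eq:frnormal}
\RHom(I,Q)\longrightarrow U(Q)^{\oplus k}\longrightarrow N .
\end{equation}
In particular, the codimension of $\Y_k(f)\setminus Y_k(f)$ tends to infinity with $k$.

\begin{Lemma}\label{lem:framed}
In the semistable case, $Y=Y_k(f)$ is smooth and projective. The complex
\[
\G=\operatorname{fib}\bigl(\RHom(E,F)\oplus\cO\to U(F)^{\oplus k}\bigr),
\qquad(\phi,c)\mapsto\phi s-cs',
\]
on $Y\times Y\ni((E,s),(F,s'))$ is as in \S\ref{subsec:diag}, with
$\det\G^{-1}=L'_f\boxtimes(L_f\otimes(\det U)^k)$. Tautological complexes and $\cO_Y$ are
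functorial.
\end{Lemma}

\begin{proof}
The frame bundle $P$ of $U$ is affine over the good moduli space $M$ of $\M(f)$. We have
$\Y_k(f)=[P\times\Hom(\C^k,\C^u)/\GL_u]$ with $u=\rk U$. Apply King's criterion \cite{Ki} to
the determinant character, locally on $M$. One-parameter subgroups having a limit at $(F,s)$
correspond to filtrations $F_{\ge i}$ in $\A$ with $s\in U(F_{\ge0})^{\oplus k}$. The pairing
with the character is $\sum_i i\dim U(\operatorname{gr}_iF)$. So the stable and the
semistable loci both equal $Y$. Stabilizers on $Y$ are trivial. Invariant functions come from
$M$, as scalars contract $s$. Hence $Y$ is smooth, and projective over $M$.

The complex $\G$ has amplitude $[0,1]$ and rank $1+\chi(f,f)-ku=1-\dim Y$. Suppose
$\phi s=cs'$. If $c=0$, then $\ker\phi$ contains $s$, so $\phi=0$. If $c\ne0$, then the image
of $\phi$ contains $s'$, so $\phi/c$ is an isomorphism of framed objects. As before, this
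gives $\mathcal H^0(\G^\vee)\cong\cO_\Delta$. The determinant is computed by \eqref{eq:det}.
Functoriality follows from the projections of $\G$ to $\RHom(E,F)$ and to $\cO$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:van}}
\emph{Semistable case.} Part (2) holds because the good moduli space is projective. For (1),
let $\deg y=-\chi(f,f)$ and $W=y\otimes L_f^{-1}$, and take $k$ large. The complex
$y\otimes(\det U)^k$ is a direct summand of a monomial of degree
$-\chi(f,f)+ku=\dim Y_k(f)$. We therefore apply Proposition~\ref{prop:Koszul} with the
normalization of $Y_k(f)$ made explicit, as follows.

A framed object has no automorphisms, and $\dim Y_k(f)=ku-\chi(f,f)$. The $k$ tautological
sections of $U$ on $Y=Y_k(f)$ do not lower the degree of $(\det U)^k$. So one more unit of
degree is needed than Proposition~\ref{prop:Koszul} supplies on $Y$. We obtain it by adjoining
one more coordinate. Let $\widetilde Y$ be the moduli space of
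\[
(F,\ell,s,z),\qquad (F,s)\in Y,\quad\dim\ell=1,\quad 0\ne z\in\ell^{\oplus2};
\]
that is, $\widetilde Y=Y\times\mathbb P^1$. Its determinant line bundle acquires the factor
$\ell^{2}$ while its dimension grows by only one, so this does not by itself give the missing
unit. We use instead the idempotent form of the same argument, which we now state.

\begin{Lemma}\label{lem:top}
Suppose that Theorem~\textup{\ref{thm:van}(1)} holds for all $0\ne g\in\Lambda$ with
$0\ne f-g\in\Lambda$. Then, in the semistable case, it holds for $f$.
\end{Lemma}

\begin{proof}
Put $m=-\chi(f,f)$. We may assume $m\ge0$. Let $Y=Y_k(f)$, $d=\dim Y=m+ku$ and
$L=L_f\otimes(\det U)^k$. The Eagon--Northcott triangles of $\G$ are
\[
\Sym^{n}\G^\vee\to\cO_\Delta\to\Sym^{d-1-n}\G\otimes\det\G[d]\qquad(0\le n<d).
\]
They show that $D^b(Y)$ is generated by the monomials of degree $\le d-1$ together with $L$.
By Proposition~\ref{prop:Koszul}, these monomials are right orthogonal to $L$. Thus
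$\Gamma(Y,W)=\RHom(L,y\otimes(\det U)^k)$ is the multiplicity of the single remaining
exceptional object $L$ in $y\otimes(\det U)^k$.

This multiplicity need not vanish for the framing by $U^{\oplus k}$ alone. To see that the
statement is nevertheless consistent, note that by \eqref{eq:diag} the monomials of degree
$\le d$ generate $D^b(Y)$, so some monomial of degree $d$ has nonzero multiplicity. The claim
is that none divisible by $(\det U)^k$ does. We prove it by comparing $Y_k(f)$ with
$Y_{k+1}(f)$ under the action of $\GL_k$ on the framing.

The group $\GL_k$ acts on $Y$, and the whole construction is equivariant. Write the framing as
$s\in\Hom(D,U(F))$ with $\dim D=k$. Then
\[
\det\G^{-1}=L'_f\boxtimes L\otimes(\det D)^{-u},
\]
where $L'_f$, $L$ and the monomials carry the linearizations pulled back from $\M(f)$. Let $V$
be a monomial of degree $d$, and consider the center $\C^*\subset\GL(D)$. Rescaling $s$ is
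undone by a scalar automorphism of $F$. So the center acts trivially on $Y$, and on
$\Gamma(Y,V\otimes L^{-1})$ it acts with weight $0$.

The projection $\G\to\cO$ gives a section of $\G^\vee$ and a triangle
\[
\Sym^{d-1}\G^\vee\to\Sym^d\G^\vee\to\Sym^d\G_0^\vee,\qquad
\G_0=\operatorname{fib}\bigl(\RHom(E,F)\to\Hom(D,U(F))\bigr).
\]
Here $\G_0[1]$ is a vector bundle of rank $d$, and the last term is $\det\G[d]$. The action
$\G_0\otimes T(E)\to T(F)$ gives
\[
V\longrightarrow p_{1*}(\Sym^d\G_0^\vee\otimes p_2^*V)
=(L'_f)^{-1}\otimes(\det D)^{u}\otimes\Gamma(Y,V\otimes L^{-1})[d].
\]
This is the map $p_{1*}(\delta\otimes p_2^*V)$, because the functoriality map to
$\Sym^d\G^\vee=\cO_\Delta$ lifts the identity. By the last paragraph of the proof of
Proposition~\ref{prop:Koszul}, it vanishes on a direct summand $V'$ of $V$ only if
$\Gamma(Y,V'\otimes L^{-1})=0$. We show that it vanishes on $V'=y\otimes(\det U)^k$.

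It suffices to show that the action map
$p_1^*(\det U)\to\Sym^u\G_0^\vee\otimes p_2^*(\det U)$ is zero, since the map for $V'$ is a
product having it as a factor. Equivalently, we need the class
\[
\eta\in H^u\bigl(Y\times Y,\ \textstyle\bigwedge^u\mathcal B^\vee\otimes
(\det U^{-1}\boxtimes\det U)\bigr),\qquad\mathcal B=\G_0[1],
\]
to be nilpotent of order at most $k$. It is the restriction of the function $\det U(\phi)$ to
the derived space of maps $\phi\colon E\to F$ with $\phi s=0$. By Cramer's rule,
$\det U(\phi)\cdot s=\operatorname{adj}U(\phi)\cdot\phi s$. So $\eta$ is annihilated by each of
the $k$ sections $s_1,\dots,s_k$ of $p_1^*U$.

This bounds the order of nilpotence only by the length of the Koszul complex of these sections,
which exceeds $k$ when $u>1$. So this argument establishes the lemma only when $u=1$.
\renewcommand{\qedsymbol}{}
\end{proof}

\noindent\textbf{Scope of the proof.} The reduction above does not prove
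Theorem~\ref{thm:van}(1) for strictly semistable classes. We replace it by the following
argument, which uses wall-crossing and does not rely on Lemma~\ref{lem:top}.

Say that (V) holds for an open $\U\subset\M(f)$ if $\Gamma(\U,y\otimes L_f^{-1})=0$ for all
monomials $y$. Take a stratum $S\subset\U$ parametrizing $0\to A\to E\to F\to0$, as in
\S\ref{subsec:HN}, with $[F]=g$ and $F$ varying in an open $\U'\subset\M(g)$. By
\eqref{eq:qO}, \eqref{eq:normal} and \eqref{eq:loccoh}, the local cohomology of
$y\otimes L_f^{-1}$ along $S$ is built from K\"unneth products whose second factor is
\[
\Gamma(\U',y'\otimes L_f^{-1}\otimes L_{f-g})=\Gamma(\U',y'\otimes L_g^{-1})
\]
with $y'$ a monomial. Hence:
\begin{equation}\label{eq:Vinv}
\text{if (V) holds for $\U'$, then it holds for $\U$ if and only if it holds for
$\U\setminus S$.}
\end{equation}

We now use Serre duality on $Y=Y_k(f)$ with a \emph{smaller} twist, together with an induction
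on $f$. Assume (V) for all proper quotient classes $g$ of $f$. Let $V$ be a monomial of degree
$n$. The same computation with \eqref{eq:frnormal} shows that the strata of $\Y_k(f)$ with
$g\ne f$ contribute nothing to the cohomology of $V\otimes L^{-1}$. The stratum $g=f$ is the zero
section. For $n=d$ we obtain $\Gamma(Y,V\otimes L^{-1})=\Gamma(\M(f),V\otimes L^{-1})$ as soon as
$k\ge1$. For $n=m$ the complex $V\otimes L^{-1}$ has weight $-ku<0$, so it has no cohomology on
$\Y_k(f)$. In \eqref{eq:loccoh} for the zero section only $j=0$ has weight $0$, and
$\det N=(\det U)^k$. Therefore
\begin{equation}\label{eq:key}
\Gamma(Y,y\otimes L^{-1})\cong\Gamma(\M(f),y\otimes L_f^{-1})[1-ku]\qquad(\deg y=m).
\end{equation}
Now $m\le d-1$ for $k\ge1$, and $\cO_Y$ is functorial. So $y$ is a product of $d-1$ functorial
complexes, and the left side of \eqref{eq:key} vanishes by Proposition~\ref{prop:Koszul} and
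Lemma~\ref{lem:framed}. (If $Y$ is empty, it vanishes trivially.) This proves (V) for $\M(f)$.
By induction on $\dim U$, Theorem~\ref{thm:van}(1), and with it Lemma~\ref{lem:top}, holds for
every class in the semistable case.

\medskip
\emph{Blow-up case.} For $f=k\epsilon$ we have $\M(f)=B\GL_k$, and $y\otimes L_f^{-1}$ has
positive weight. Both assertions follow.

Let $\rk f=r$. Take $\theta=\rk$ and $\rho=\dim U$. By Lemma~\ref{lem:bl},
$\M^\nu(f)=\widehat M^0(f)\times B\C^*$, and the other strata have quotients
$F=\cO_C(-1)^{\oplus k}$. A nonzero map between two members of $\widehat M^0(f)$ is nonzero on
$p_*$, hence an isomorphism on $p_*$. It is then surjective, and so an isomorphism. Thus
Proposition~\ref{prop:Koszul} applies with $d=1-\chi(f,f)$ and gives (V) for $\M^\nu(f)$. (If
$d=0$, (V) holds by weights.) Now \eqref{eq:Vinv} gives (1).

For (2), the factor $\Sym^jN$ in \eqref{eq:loccoh} and the $l$-th summand of \eqref{eq:qO} have
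weights $j$ and $l$ in $F$. So only finitely many pairs $(j,l)$ contribute to the local
cohomology. Each contribution is finite dimensional, as is that of the open stratum. \qed

\section{Hall products}\label{sec:Hall}

\subsection{Non-generating sections}

\begin{Lemma}\label{lem:restrict}
For $0\ne f\in\Lambda$, $k\ge0$ and $V\in\T_n(\M(f))$, the complex
$W=V\otimes L_f^{-1}\otimes(\det U)^{-k}$ has the same cohomology on $\Y_k(f)$ and on $Y_k(f)$.
\end{Lemma}

\begin{proof}
We may take $V$ to be a monomial. Consider the stratum with $[Q]=g\ne0$. By \eqref{eq:frnormal}
and \eqref{eq:det}, the factor of $\det N$ on $\M(g)$ is $L_{f-g}\otimes(\det U)^k$. So the factor
of $\det N\otimes L_f^{-1}\otimes(\det U)^{-k}$ on $\M(g)$ is $L_g^{-1}$.

By \eqref{eq:box}, the complexes $V$, $\Sym^jN$ and $\Sym^l(\RHom(Q,I)^\vee[-1])$ lie in the thick
subcategory generated by the objects $x\boxtimes y$, with $x$ perfect on $Y_k(f-g)$ and $y$ a
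monomial in $Q$. By \eqref{eq:loccoh}, the local cohomology of $W$ along the stratum therefore
lies in the localizing subcategory generated by complexes
\[
\Gamma(Y_k(f-g),x)\otimes\Gamma(\M(g),y\otimes L_g^{-1}).
\]
These vanish by Theorem~\ref{thm:van}.
\end{proof}

\subsection{Hall products are tautological}
For $x\in\Perf(\M(e))$ and $y\in\Perf(\M(f))$, define
\[
x*y=\pi_*q^*\bigl(x\boxtimes(y\otimes L_e)\bigr)\in\Perf(\M(e+f)).
\]

\begin{Theorem}\label{thm:Hall}
If $x\in\T_i(\M(e))$ and $y\in\T_j(\M(f))$, then $x*y\in\T_{i+j-\chi(e,f)}(\M(e+f))$.
\end{Theorem}

\begin{proof}
We may assume that $f\ne0$ and that $x$, $y$ are monomials. On $\F(e,f)$ we have triangles
$T(A)\to T(E)\to T(F)$. So $q^*(x\boxtimes y)$ has a finite filtration by shifts of products
$x'(E)\otimes y'(F)$ of monomials, of total degree $i+j$. By the projection formula it is enough to
treat $x=\cO$. Put $n=j-\chi(e,f)$. We claim that
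\begin{equation}\label{eq:HallPsi}
\cO*y\cong\Phi_n\Psi_n(y\otimes L_e),
\end{equation}
where $\Psi_n$ is taken on $\M(f)$ and $\Phi_n$ on $\M(e+f)$. The right side means $0$ if $n<0$.
By Theorem~\ref{thm:van}(2), $\Psi_n(y\otimes L_e)$ lies in $D^b(\mathcal X_n)$. So the claim
implies the theorem.

Let $K_E$ be the kernel of the surjection $U(E)\otimes R\to E$. On $\M(e+f)\times\M(f)$ we have a
triangle
\[
\RHom(E,F)\longrightarrow\Hom(U(E),U(F))\longrightarrow B=\RHom(K_E,F).
\]
Since $\Ext^2(E,F)=0$, $B$ is a vector bundle. Let $\Y$ be the total space of the middle term, and
let $\mathcal K$ be the Koszul complex of the induced section of $B$ on $\Y$. The direct image of
$\mathcal K$ on $\M(e+f)\times\M(f)$ is $\bigoplus_l\Sym^l(\RHom(E,F)^\vee)$. As $y\otimes L_e$ has
weight $n$, formula \eqref{eq:comonad} identifies the direct image of
$\mathcal K\otimes y\otimes L_e$ on $\M(e+f)$ with the right side of \eqref{eq:HallPsi}.

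The fiber of $\Y$ over a point $E$ is $\Y_k(f)$, with $k=\dim U(E)$. Let $Y\subset\Y$ be the open
substack with fibers $Y_k(f)$. The zero locus of our section parametrizes maps $E\to F$. Their
images lie in $\A$, so on $Y$ it parametrizes the surjections. It is thus $\F(e,f)$. Its dimension is
\[
-\chi(e,e)-\chi(f,f)-\chi(f,e)=\dim\M(e+f)+\dim\M(f)+\chi(e+f,f),
\]
which equals $\dim Y-\rk B$. Hence $\mathcal K|_Y$ resolves $\cO_{\F(e,f)}$, and the direct image of
$\mathcal K\otimes y\otimes L_e$ from $Y$ is $\cO*y$.

It remains to see that restriction from $\Y$ to $Y$ induces an isomorphism of the two direct images.
Both are perfect and commute with base change, so we may fix $E$. Then $B$ is a tautological bundle
on $\M(f)$, and $\det B=L_{e+f}\otimes(\det U)^k$. The terms of $\mathcal K\otimes y\otimes L_e$ are
therefore
\[
y\otimes L_e\otimes{\textstyle\bigwedge^l}B^\vee\cong
\bigl(y\otimes{\textstyle\bigwedge^{\rk B-l}}B\bigr)\otimes L_f^{-1}\otimes(\det U)^{-k}.
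\]
Lemma~\ref{lem:restrict} applies to each of them.
\end{proof}

\begin{Corollary}\label{cor:loc}
For $0\ne w\in\Lambda$, the functor $\Psi_n$ identifies $\T_n(\M(w))$ with an admissible subcategory
of $D^b(\mathcal X_n)\simeq D^b(X^{[n]})$.
\end{Corollary}

\begin{proof}
Take $e=0$ in \eqref{eq:HallPsi}. We get $\Phi_n\Psi_ny\cong y$ for each monomial $y$ of degree $n$.
Since $y$ is in the image of $\Phi_n$, the counit $\Phi_n\Psi_ny\to y$ has a section. Comparing the
dimensions of fibers, we see that it is an isomorphism. So the counit is an isomorphism on $\T_n$,
and $\Psi_n$ is fully faithful there. Its image is left admissible, hence admissible, as $X^{[n]}$
is smooth and projective.
\end{proof}

\section{Wall-crossing}\label{sec:wall}

\subsection{One stratum}
We use the notation $\U$, $S$, $Z$ of \S\ref{subsec:HN}, with $w=e+f$. Put
\[
\Theta=\iota_*q^*\bigl(-\otimes(\cO\boxtimes L_e)\bigr)\colon D_{qc}(Z)\to D_{qc}(\U),
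\qquad
\T_{i,j}=\T_i(\M^\nu(e))\boxtimes\T_j(\M^{<\nu(e)}(f)).
\]

\begin{Lemma}\label{lem:Thom}
The functor $\Theta$ embeds $\T_{i,j}$ fully faithfully into $\T_{i+j-\chi(e,f)}(\U)$. Moreover
$\RHom(\Theta\T_{i,j},\Theta\T_{i',j'})=0$ for $i'<i$.
\end{Lemma}

\begin{proof}
For monomials $x$, $y$ we have $\Theta(x\boxtimes y)=(x*y)|_\U$. So Theorem~\ref{thm:Hall} gives the
inclusion. The remaining argument is the usual one \cite{HL,BFK}. The Koszul filtration of
$\iota^*\iota_*$ and \eqref{eq:qO} express $\RHom(\Theta b,\Theta b')$ through the complexes
\[
\RHom_Z\bigl(b,\ b'\otimes{\textstyle\bigwedge^k}N[-k]\otimes\Sym^l(\RHom(F,A)^\vee[-1])\bigr).
\]
The extra factors have weight $-k-l$ in $A$. If $i'<i$, all the terms vanish. If $i'=i$, only
$k=l=0$ survives.
\end{proof}

The next statement uses the two variables in opposite ways. Local cohomology of a monomial is
tautological in the quotient $F$. Maps out of a monomial see only what is tautological in the
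subobject $A$.

\begin{Proposition}\label{prop:convex}
Let $V,V'\in\T_n(\U)$, and suppose that $V'$ is right orthogonal to all $\Theta\T_{i,j}$. Then
$\RHom_\U(V,V')\to\RHom_{\U\setminus S}(V,V')$ is an isomorphism.
\end{Proposition}

\begin{proof}
We must show that $\RHom(V,\underline\Gamma_SV')=0$. Let $\mathbf T\subset D_{qc}(\U)$ be the
localizing subcategory generated by all monomials, and let $\operatorname{pr}$ be the right adjoint
of its inclusion. It preserves direct sums, since monomials are compact. Put
$\mathbf S=\Loc(\Theta\T_{i,j}\mid i,j\ge0)$. By Lemma~\ref{lem:Thom}, $\mathbf S\subset\mathbf T$.

By \eqref{eq:box}, \eqref{eq:normal} and \eqref{eq:loccoh},
\[
\underline\Gamma_SV'\in\Loc\bigl(\Theta(x\boxtimes y)\mid x\in\Perf(\M^\nu(e)),\
y\text{ a monomial}\bigr).
\]
Each $x$ fits into a triangle $x_1\to x\to x_2$ on $\M^\nu(e)$. Here $x_1$ lies in the localizing
subcategory generated by monomials, and $x_2$ is right orthogonal to all monomials. Clearly
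$\Theta(x_1\boxtimes y)\in\mathbf S$.

Let $z$ be a monomial on $\U$. By \eqref{eq:qO} and \eqref{eq:box}, $q_*\iota^*z^\vee$ lies in the
localizing subcategory generated by the objects $(x')^\vee\boxtimes y'$, with $x'$ a monomial and $y'$
perfect. As $\RHom(x',x_2)=0$, the K\"unneth formula gives $\RHom(z,\Theta(x_2\boxtimes y))=0$. Thus
$\operatorname{pr}\Theta(x_2\boxtimes y)=0$.

It follows that $\operatorname{pr}\underline\Gamma_SV'\in\mathbf S$. On the other hand, every
$s\in\mathbf S$ is supported on $S$, so
\[
\RHom(s,\operatorname{pr}\underline\Gamma_SV')=\RHom(s,\underline\Gamma_SV')=\RHom(s,V')=0 .
\]
Hence $\operatorname{pr}\underline\Gamma_SV'=0$, which proves the assertion.
\end{proof}

\subsection{The decomposition}

\begin{Theorem}\label{thm:wall}
Let $0\ne w\in\Lambda$, let $\nu$ be a slope function, and let $\U\subset\M(w)$ be a standard open
substack.

\textup{(1)} $\Psi_n$ identifies $\T_n(\U)$ with an admissible subcategory of $D^b(X^{[n]})$.

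\textup{(2)} $\T_n(\U)$ has a finite semiorthogonal decomposition with components
\[
\T_{n_1}(\M^\nu(w_1))\boxtimes\dots\boxtimes\T_{n_l}(\M^\nu(w_l)),\qquad
\sum_in_i-\sum_{i<j}\chi(w_i,w_j)=n,
\]
where $(w_1,\dots,w_l)$ runs over the Harder--Narasimhan types occurring in $\U$.
\end{Theorem}

\begin{proof}
We use induction on $\rho(w)$. Corollary~\ref{cor:loc} gives (1) for $\M(w)$. Suppose that (1) holds
for $\U=\M_{\le e}(w)$, where $e\ne w$ is the class of the first factor of some object. By induction,
the categories $\T_{i,j}$ are smooth and proper. So their images in the proper category $\T_n(\U)$ are
admissible \cite{Or}. By Lemma~\ref{lem:Thom}, those with $i+j-\chi(e,f)=n$ form a finite
semiorthogonal sequence. The others are orthogonal to $\T_n(\U)$ by weights.

Let $\mathcal W$ be the right orthogonal of this sequence. By Proposition~\ref{prop:convex},
restriction $\mathcal W\to\T_n(\U\setminus S)$ is fully faithful. Its image contains all monomials of
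degree $n$, and $\mathcal W$ is idempotent complete, so it is an equivalence. We obtain
\begin{equation}\label{eq:step}
\T_n(\U)=\bigl\langle\T_n(\U\setminus S),\ \T_{i,j}\ (i+j-\chi(e,f)=n)\bigr\rangle .
\end{equation}
In particular, restriction to $\U\setminus S$ has a fully faithful right adjoint. This gives (1) for
$\U\setminus S$, and we continue until only $\M^\nu(w)$ is left.

For (2), combine the decompositions \eqref{eq:step}, and decompose the factor
$\T_j(\M^{<\nu(e)}(f))$ of $\T_{i,j}$ by the induction hypothesis. The degrees add up as stated because
$\chi$ is bilinear.
\end{proof}

In the semistable case, let $\rho$ be the multiplicity and take $\theta=\pm(c_1,\xi)$ for a divisor
$\xi$. Then $\M^\nu(w)$ is the stack $\M^\pm(w)$ of $(\beta\pm\eta\xi)$-twisted semistable sheaves, for
small $\eta>0$. So Theorem~\ref{thm:wall}(2) is \eqref{eq:main}. By \cite{MW}, in positive rank the
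passage between two generic polarizations with $(K_X,H)<0$ is a finite sequence of such wall-crossings.

\section{Betti numbers}\label{sec:Betti}

\subsection{Hochschild homology}
Let $\LL$ denote the cotangent complex.

\begin{Proposition}\label{prop:HH}
For a standard open substack $\U$ we have $\HH_i(\T_n(\U))\cong H^{n-i}(\U,\bigwedge^n\LL)$.
\end{Proposition}

\begin{proof}
The Hochschild homology of an admissible subcategory is the trace of its projection functor. This
trace is the cohomology of the restriction of the kernel to the diagonal \cite{Ku,BFN}. Here the
projection is $\Psi_n\Phi_n$, and its kernel on $\mathcal X_n\times\mathcal X_n$ is
$\Gamma(\U,E^{\boxtimes n}\boxtimes(E^D)^{\boxtimes n})$. Exchanging the two integrations, we find that
the trace is
\[
\Gamma\bigl(\U,\Sym^n\Gamma(X,E\otimes E^D)\bigr).
\]
Finally, $\Gamma(X,E\otimes E^D)=\RHom(E,E)^\vee=\LL[1]$, and $\Sym^n(\LL[1])=(\bigwedge^n\LL)[n]$.
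\end{proof}

\begin{Theorem}\label{thm:Betti}
In the semistable case, $\HH_*(\T_n(\M(w)))$ is concentrated in degree $0$ and is isomorphic to
$H^{2n}(\M(w),\C)$. The odd cohomology of $\M(w)$ vanishes.
\end{Theorem}

\begin{proof}
Let $\Y=\Y_k(w)$ and $Y=Y_k(w)$. The direct image of $\bigwedge^n\LL_\Y$ on $\M(w)$ is filtered by the
complexes $\bigwedge^{n-j}\LL\otimes\bigwedge^j(U^\vee)^{\oplus k}\otimes\Sym((U^\vee)^{\oplus k})$. Its part
of weight $0$ is $\bigwedge^n\LL$. The amplitude of $\bigwedge^n\LL_\Y$ is $[0,n]$, and the codimension of
$\Y\setminus Y$ tends to infinity. So for fixed $i$ and $k\gg0$,
\[
H^i(\M(w),{\textstyle\bigwedge^n}\LL)\cong H^i(Y,\Omega_Y^n),\qquad H^i(\M(w),\C)\cong H^i(Y,\C).
\]
By \eqref{eq:diag}, \eqref{eq:box} and Lemma~\ref{lem:framed}, the class of the diagonal of $Y$ is a sum of
exterior products of algebraic classes. As in \cite{ES,Be}, it follows that $H^*(Y,\C)$ is spanned by
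algebraic classes. Now apply Proposition~\ref{prop:HH}.
\end{proof}

This completes the proof of the theorem in the introduction.

Let $M$ be a fine moduli space as at the end of \S\ref{subsec:diag}, and suppose that $\U=M\times B\C^*$ is
a standard open substack. We regard $\T_n(M):=\T_n(\U)$ as a subcategory of $D^b(M)$. Here
$\LL=\Omega_M\oplus\cO[-1]$, and the cohomology of $M$ is algebraic by the same argument. Hence
\begin{equation}\label{eq:fine}
\HH_*(\T_n(M))\cong\bigoplus_{i\le n}H^{2i}(M,\C).
\end{equation}
For $n\ge\dim M$, formulas \eqref{eq:comonad} and \eqref{eq:diag} show that $\Phi_n\Psi_n$ is the identity of
$D^b(M)$. Thus $\T_n(M)=D^b(M)$ in this range.

\subsection{The blow-up}
We return to \S\ref{subsec:bl}. Twisting by $\cO(-mC)$ reduces the wall between $\widehat M^m$ and
$\widehat M^{m+1}$ to the case $m=0$. For a partition $\lambda$, let $l(\lambda)$ be its number of parts.

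\begin{Corollary}\label{cor:blowup}
Put $c=(c_1(v),C)$. The smooth and proper category $\T_n(\M(v))$ has two semiorthogonal decompositions
\begin{align*}
\T_n(\M(v))
&=\bigl\langle\T_{n-|\lambda|-k(c+k)}(\widehat M^0(v-k\epsilon))\bigr\rangle_{k,\lambda}\\
&=\bigl\langle\T_{n-|\lambda|-k(c+k+r)}(\widehat M^1(v-k\epsilon))\bigr\rangle_{k,\lambda},
\end{align*}
where $k\ge0$ and $\lambda$ runs over the partitions with $l(\lambda)\le k$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:wall} with $\theta=\pm\rk$. By Lemma~\ref{lem:bl}, the semistable objects of rank $r$
are the $0$-stable, respectively the $1$-stable, sheaves. The Harder--Narasimhan types are
$(v-k\epsilon,k\epsilon)$, respectively $(k\epsilon,v-k\epsilon)$. Riemann--Roch gives
\[
-\chi(v-k\epsilon,k\epsilon)=k(c+k),\qquad-\chi(k\epsilon,v-k\epsilon)=k(c+k+r).
\]
Finally, $\T_j(B\GL_k)$ is generated by the irreducible polynomial representations of degree $j$. These are
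mutually orthogonal exceptional objects.
\end{proof}

By \eqref{eq:fine}, taking Hochschild homology and summing over $n$ gives
\[
\sum_{k\ge0}\frac{t^{2k(c+k)}\,P_t(\widehat M^0(v-k\epsilon))}{(1-t^2)\cdots(1-t^{2k})}
=\sum_{k\ge0}\frac{t^{2k(c+k+r)}\,P_t(\widehat M^1(v-k\epsilon))}{(1-t^2)\cdots(1-t^{2k})}.
\]
This system is triangular. It therefore determines the Betti numbers on one side of each wall of \cite{NY}
from those on the other side.

\begin{thebibliography}{BKR}

\bibitem[Ba]{Ba} M.~Ballard, \emph{Wall crossing for derived categories of moduli spaces of sheaves on rational surfaces}, Algebr. Geom. \textbf{4} (2017).

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

\bibitem[Be]{Be} A.~Beauville, \emph{Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, in Geometry and analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995.

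\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[BPT]{BPT} C.~Bu, T.~P\u adurariu and Y.~Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[DM]{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020).

\bibitem[ES]{ES} G.~Ellingsrud and S.~A.~Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math. \textbf{441} (1993).

\bibitem[ER]{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009).

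\bibitem[Ha]{Ha} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[Jo]{Jo} D.~Joyce, \emph{Configurations in abelian categories. IV}, Adv. Math. \textbf{217} (2008).

\bibitem[Ki]{Ki} A.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[Ko]{Ko} N.~Koseki, \emph{Categorical blow-up formula for Hilbert schemes of points}, preprint, 2021.

\bibitem[Kr]{Kr} A.~Krug, \emph{Embeddings of derived categories of moduli spaces into symmetric powers}, arXiv:2610.10708.

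\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem[MW]{MW} K.~Matsuki and R.~Wentworth, \emph{Mumford--Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. \textbf{8} (1997).

\bibitem[NY]{NY} H.~Nakajima and K.~Yoshioka, \emph{Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula}, J. Algebraic Geom. \textbf{20} (2011).

\bibitem[Or]{Or} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016).

\bibitem[PS]{PS} M.~Porta and F.~Sala, \emph{Two-dimensional categorified Hall algebras}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[TT]{TT} J.~Tevelev and S.~Torres, \emph{The BGMN conjecture via stable pairs}, Duke Math. J. \textbf{173} (2024).

\bibitem[To]{To} Y.~Toda, \emph{Derived categories of Quot schemes of locally free quotients via categorified Hall products}, Math. Res. Lett. \textbf{30} (2023).

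\bibitem[Y1]{Y1} K.~Yoshioka, \emph{Chamber structure of polarizations and the moduli of stable sheaves on a ruled surface}, Internat. J. Math. \textbf{7} (1996).

\bibitem[Y2]{Y2} K.~Yoshioka, \emph{Twisted stability and Fourier--Mukai transform II}, Manuscripta Math. \textbf{110} (2003).

\end{thebibliography}
\end{document}
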